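# Which Equilibria Can a Misspecified Bayesian Learn?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian agent repeatedly chooses an action from a finite set $X$ and learns within a possibly misspecified model with $d$ parameters. It is known that, under identification, any limit of her action frequency is a Berk–Nash equilibrium. We prove a converse with exact optimization, perfect recall, and no payoff shocks. In smooth, identified problems with generic payoffs, every equilibrium that uses at most $d$ actions is reached with probability arbitrarily close to one under some full-support prior. Hence, if $d\ge|X|$, the possible limits are exactly the Berk–Nash equilibria. This threshold is sharp. If $d\ge 2|X|-2$, then generically the possible limit sets are exactly the internally chain transitive sets of the differential inclusion of Esponda, Pouzo and Yamamoto. In particular, their proposition that repelling equilibria are never reached fails once the model has two parameters.

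## 1 Introduction

People and firms interpret their experience through models that leave something out. A buyer may overlook that her price affects the quality she is offered, and a manager may overlook that her decisions change the performance she measures. The standard prediction for such an agent is Berk–Nash equilibrium (Esponda and Pouzo, 2016): her actions are optimal for the parameter value that best fits the data those actions generate. The case for this concept is that it describes where learning ends up.

One half of that case is settled. Esponda, Pouzo and Yamamoto (2019; henceforth EPY) show that the frequency of actions asymptotically follows a differential inclusion. Any limit of the frequency is therefore an equilibrium, and any limit set is internally chain transitive. The other half asks which equilibria, and which of these sets, actually occur. The question matters most for mixed equilibria, which in many applications are the only ones. The known converses give the agent some slack, such as vanishing mistakes or selective sampling of the past. Without slack, the accepted answer has been that stability under the inclusion decides the matter. In particular, EPY state that repelling equilibria are never reached.

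We find a different answer. Consider an agent who optimizes exactly, with any discount factor, and whose model is smooth and identified and has $d$ parameters.

1. A linear-algebra condition, which we call stabilizability, guarantees that an equilibrium is reached with probability arbitrarily close to one under some full-support prior with a smooth density (Theorem 1).
2. For generic payoffs, every equilibrium that uses at most $d$ actions is stabilizable. So with at least as many parameters as actions, **the possible limits of Bayesian learning are exactly the Berk–Nash equilibria** (Theorem 2).
3. With one parameter fewer, there is an open set of problems with an equilibrium that no prior reaches (Theorem 3 and Section 4.4).
4. With about twice as many parameters as actions, **the possible limit sets are exactly the internally chain transitive sets** (Theorem 4).

The starting observation is that the prior is not forgotten at a mixed equilibrium. The data determine where the posterior concentrates. But the agent is indifferent at that point, so her choice depends on the shape of the posterior around it, and the prior can control this shape forever. With one parameter, the shape cannot change the direction in which the belief responds to an action. With two or more, it can turn positive reinforcement into negative reinforcement. This helps explain why the effect was missed: most applications have one parameter.

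The priors in our general theorems are built for the target outcome. The theorems identify what can be predicted without knowing the prior, and they do not say what a typical prior does. Section 3 shows, however, that the effect already appears under a textbook prior.

Our work builds on Berk (1966) and on the analysis of particular learning problems by Nyarko (1991), Fudenberg, Romanyuk and Strack (2017), and Heidhues, Kőszegi and Strack (2018, 2021). Esponda and Pouzo (2026) survey the area. The closest converses are Theorem 3 of Esponda and Pouzo (2016), which adapts the vanishing mistakes of Fudenberg and Kreps (1993), and the converse for self-justified sets in Esponda and Pouzo (2025), which also uses selected samples. Under exact optimization, Fudenberg, Lanzani and Strack (2021) characterize stable pure actions, and Frick, Iijima and Ishii (2023) give martingale criteria for convergence of beliefs. Jin (2026) refines the theory of limit actions when many parameters fit equally well. Kaji, Kandori and Yamamoto (2026) obtain convergence to incorrect pure equilibria in a correctly specified regression. These papers do not determine which mixed frequencies an exact optimizer can reach.

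Several ideas come from elsewhere. Diaconis and Freedman (1986) showed that full support leaves a prior considerable power. Toonsi and Shamma (2023, 2025) use control theory to design learning rules that stabilize mixed Nash equilibria. We also use a stabilization theorem, but our learning rule is fixed and only the prior is free. Our Lyapunov function is the usual one for best-response dynamics in negative definite games (Hofbauer and Sandholm, 2009). The passage from chain transitive sets to paths follows Benaïm and Hirsch (1996).

Section 2 sets up the model and Section 3 gives the example. Sections 4 and 5 treat limit frequencies and limit sets. Section 6 relates the results to the differential inclusion approach.

## 2 The environment

*Objective environment.* At each date $t=1,2,\dots$, the agent picks $x_t$ from a finite set $X$ with $|X|\ge2$. She observes a consequence $y_t$ in a finite set $Y$, drawn from $q(\cdot\mid x_t)$, and receives $\pi(x_t,y_t)$.

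*Subjective family of models.* She believes that consequences are drawn from $q_\theta(\cdot\mid x)$ for some unknown $\theta\in\Theta$. The true $q$ need not belong to this family.

**Assumption 1.** $\Theta\subset\mathbb R^d$ is compact and convex with nonempty interior. All probabilities $q(y\mid x)$ and $q_\theta(y\mid x)$ are positive, and the latter are $C^\infty$ in $\theta$ on a neighborhood of $\Theta$.

Subjective payoffs and Kullback–Leibler divergences are
$$U(x,\theta)=\sum_y\pi(x,y)q_\theta(y\mid x),\qquad K(\theta,x)=\sum_y q(y\mid x)\ln\frac{q(y\mid x)}{q_\theta(y\mid x)}.$$
We extend them linearly to $U(x,\mu)$ for $\mu\in\Delta\Theta$ and to $K(\theta,\sigma)$ for $\sigma\in\Delta X$.

**Assumption 2.** For each $\sigma$, $K(\cdot,\sigma)$ has a unique minimizer $\theta(\sigma)$. It is interior, and the Hessian there is positive definite.

This is a multidimensional, interior version of EPY's identifiability assumption. Assumptions 1 and 2 are maintained throughout. We write $K^*(\sigma)=K(\theta(\sigma),\sigma)$.

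*Bayesian learning.* The agent has a full-support prior $\mu_0$, and $\mu_t$ is her posterior after $t$ observations. She maximizes subjective expected discounted payoff, with a fixed discount factor $\beta\in[0,1)$, and breaks ties in any way. Probabilities refer to the true process.

The next lemma bounds her incentive to experiment.

**Lemma 1.** *There is $C_\beta<\infty$ such that, if $x$ is optimal at the belief $\mu$, then for all $x'\in X$ and $\theta^\circ\in\Theta$,*
$$U(x,\mu)\ge U(x',\mu)-C_\beta\int|\theta-\theta^\circ|^2\,\mu(d\theta).$$

*Proof.* See Appendix A.1.

*Action frequency and equilibrium.* Let $\mathbf 1_x$ be the unit vector for action $x$, and let $\sigma_t=t^{-1}\sum_{\tau\le t}\mathbf 1_{x_\tau}$. Define the loss and the best replies at $\sigma$ by
$$\ell(x,\sigma)=\max_{x'}U(x',\theta(\sigma))-U(x,\theta(\sigma)),\qquad B(\sigma)=\{x:\ell(x,\sigma)=0\}.$$
A frequency $\sigma$ is a (Berk–Nash) **equilibrium** if $\operatorname{supp}\sigma\subseteq B(\sigma)$. It is **quasi-strict** if $\operatorname{supp}\sigma=B(\sigma)$. The equilibria are the rest points of EPY's inclusion
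$$\dot\sigma\in\Delta B(\sigma)-\sigma.\tag{1}$$

A nonempty compact set $A$ is **internally chain transitive** if, for all $\sigma,\sigma'\in A$ and $\varepsilon,R>0$, there is a finite sequence of solution segments of (1) with the following properties. Each segment lies in $A$ and lasts longer than $R$. The first starts within $\varepsilon$ of $\sigma$, each later one starts within $\varepsilon$ of the end of its predecessor, and the last ends within $\varepsilon$ of $\sigma'$.

We call a sequence of actions **admissible** if $\ell(x_{t+1},\sigma_t)\to0$. The following necessary conditions are essentially those of EPY.

**Lemma 2.** *Under every full-support prior, almost surely, the action sequence is admissible, the limit set of $(\sigma_t)$ is internally chain transitive, and the limit of $(\sigma_t)$, if it exists, is an equilibrium.*

*Proof.* See Appendix A.1.

We call $\sigma^*$ **learnable** if $\Pr(\sigma_t\to\sigma^*)>0$ for some full-support prior and some optimal policy.

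## 3 Convergence to a repelling equilibrium

**Example 1.** Let $X=\{-1,1\}$ and $Y=\{-1,1\}^2$. Under action $x$, the two components of $y$ are independent with means $-x/2$ and $x/2$. The agent believes that they are independent with means $\theta_1,\theta_2\in[-3/4,3/4]$, whatever she does. She is myopic, and $\pi(x,y)=x(y^1+2y^2)$.

Let $\bar x=\sigma(1)-\sigma(-1)$. Then $\theta(\sigma)=(-\bar x/2,\bar x/2)$ and $U(x,\theta(\sigma))=x\bar x/2$. The more an action has been played, the better it looks. Every solution of (1) that starts with $\bar x\neq0$ leaves $(-1/2,1/2)$ within time $\ln2$. The equilibrium $\sigma^*=(1/2,1/2)$ is therefore repelling in the sense of EPY's Definition 4.

Now let the agent think that the second coin may be fair. Under her prior, $\theta_1$ and $\theta_2$ are independent and $\theta_1$ is uniform. With probability $1/2$, $\theta_2=0$, and otherwise $\theta_2$ is uniform.

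**Proposition 1.** *In Example 1, $\sigma_t\to\sigma^*$ with positive probability.*

*Proof.* See Appendix A.2.

The positive reinforcement comes entirely from the second coin, while the first coin reinforces negatively. When the two actions are balanced, the second coin looks fair. The agent then comes to trust the hypothesis $\theta_2=0$ and reacts only to the first coin, which keeps the actions balanced. The prior has full support and even dominates a multiple of Lebesgue measure.

## 4 Characterization of limit frequencies

### 4.1 Stabilizable equilibria

Fix a quasi-strict equilibrium $\sigma^*$ with support $B$, and let $\theta^*=\theta(\sigma^*)$. Put
$$g_x=-\nabla_\theta K(\theta^*,x),\qquad u_x=\nabla_\theta U(x,\theta^*).$$
Thus $g_x$ is the direction in which playing $x$ tilts the likelihood, and $u_x$ is the direction of belief change that makes $x$ more attractive. The first-order condition for $\theta^*$ is $\sum_x\sigma^*(x)g_x=0$. On the space $Z_B=\{z\in\mathbb R^B:\sum_xz_x=0\}$, define
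$$Gz=\sum_xz_xg_x,\qquad Pz=\sum_xz_xu_x.$$

We first describe the argument informally. Suppose the posterior has covariance $\Sigma$. A deviation $z$ from the equilibrium mixture moves the posterior mean by about $\Sigma Gz$, and so changes perceived payoff differences by $P^\top\Sigma Gz$. If $P^\top\Sigma G$ is negative definite, deviations correct themselves. The inclusion (1) corresponds locally to one particular $\Sigma$, the inverse Hessian of $K(\cdot,\sigma^*)$. We show that a prior can sustain other choices, including singular ones. Control theory tells us when a suitable $\Sigma$ exists.

**Definition 1.** A quasi-strict equilibrium is **stabilizable** if $P$ is injective and $Gz\ne\lambda Pz$ for every nonzero $z$ in the complexification of $Z_B$ and every $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda\ge0$.

Strict pure equilibria satisfy the definition vacuously. With two actions, it requires only that $Pz\ne0$ and that $Gz$ not be a nonnegative multiple of $Pz$.

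**Theorem 1.** *Let $\sigma^*$ be stabilizable. For every $\beta\in[0,1)$ and $\varepsilon>0$, there is a full-support prior such that, under every optimal policy,*
$$\Pr(\sigma_t\to\sigma^*)\ge1-\varepsilon.$$
*The prior has a $C^\infty$ density that is at least $c\exp(-|\theta-\theta^*|^{-2/3})$ for some $c>0$.*

*Proof.* See Appendix A.3.

The prior puts most of its mass near $\theta^*$ in $|B|$ narrow cones. Their directions and weights give the desired covariance. The density vanishes at $\theta^*$, so the posterior forms one cluster in each cone, and the clusters approach $\theta^*$ at rate $t^{-2/5}$. The agent's own choices keep the clusters in balance, and that balance forces the frequency to converge.

### 4.2 Generic payoffs

If $|B|\le d$, the matrix $G-\lambda P$ has more rows than columns. One therefore expects it to be injective for every $\lambda$. To make this precise, we assume that each action is informative about all parameters.

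**Assumption 3.** For all $x$ and $\theta$, the vectors $\nabla_\theta q_\theta(y\mid x)$, $y\in Y$, span $\mathbb R^d$.

**Theorem 2.** *Under Assumption 3, the following statements hold for Lebesgue-almost every $\pi\in\mathbb R^{X\times Y}$ and every $\beta$.*

*(i) Every equilibrium is quasi-strict and uses at most $d+1$ actions.*

*(ii) Every equilibrium that uses at most $d$ actions is stabilizable, so the conclusion of Theorem 1 holds for it.*

*(iii) If $d\ge|X|$, a frequency is learnable if and only if it is a Berk–Nash equilibrium.*

*Proof.* See Appendix A.4.

For example, two parameters generically suffice to make every two-action equilibrium learnable, however many actions are available.

### 4.3 Equilibria that no prior reaches

The remaining equilibria use exactly $d+1$ actions. Generically, such an equilibrium is stabilizable exactly when all eigenvalues of $P^{-1}G$ have negative real part. There is also a real obstruction.

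**Definition 2.** A quasi-strict equilibrium is **self-reinforcing** if $g_x\cdot s>0$ whenever $s\in\mathbb R^d\setminus\{0\}$ and $x$ maximizes $u_x\cdot s$ over $B$.

In words, whichever way the belief is displaced, the best reply produces data that favor the displacement.

**Theorem 3.** *A self-reinforcing equilibrium is not learnable in either of the following cases:*

*(i) $d=1$ and the equilibrium uses two actions;*

*(ii) $q_\theta$ is affine in $\theta$ and $\beta=0$.*

*Proof.* See Appendix A.5.

Suppose $d=1$, $|B|=2$, and $Gz\cdot Pz\neq0$ for $z\ne0$. Theorems 1 and 3 then show that the equilibrium is learnable if and only if $Gz\cdot Pz<0$. This is EPY's one-dimensional criterion. For $d\ge2$, we do not classify the equilibria with $d+1$ actions that are neither stabilizable nor self-reinforcing.

### 4.4 Application: Causation neglect

Suppose the agent believes that consequences are i.i.d. and unaffected by her actions. Let $q_\theta(y\mid x)=\theta_y$ and $\Theta=\{\theta\in\Delta Y:\theta_y\ge\eta\text{ for all }y\}$, where $0<\eta<\min_{x,y}q(y\mid x)$. Then $d=|Y|-1$ and $\theta(\sigma)=\sum_x\sigma(x)q(\cdot\mid x)$, and Assumptions 1–3 hold.

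If there are more consequences than actions, Theorem 2 says that generically every equilibrium is learnable.

If the two numbers are equal, this fails. Take $Y=X$, $\pi(x,y)=1\{x=y\}$, and
$$q(y\mid x)=\frac{1-b}{|X|}+b\,1\{x=y\},\qquad 0<b<1.$$
The uniform frequency is an equilibrium. For directions $s$ with $\sum_ys_y=0$, we have $u_x\cdot s=s_x$ and $g_x\cdot s=|X|b\,s_x$, so it is self-reinforcing. The equilibrium persists under small changes in $(q,\pi)$ by the implicit function theorem, and it remains self-reinforcing by compactness of the unit sphere. By Theorem 3(ii), a myopic agent cannot learn it on an open set of problems with $d=|X|-1$. The threshold in Theorem 2(iii) is therefore sharp for every number of actions.

## 5 Characterization of limit sets

We now drop the requirement that the frequency converge. For each $\sigma$, define $G$ on $Z_X$ and $P$ on $Z_{B(\sigma)}$ as before, with gradients evaluated at $\theta(\sigma)$.

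**Definition 3.** The problem is **rich** if $d\ge|X|$ and, at every $\sigma$, $Gz+Pz'\ne0$ for all nonzero $(z,z')\in Z_X\times Z_{B(\sigma)}$.

**Proposition 2.** *Suppose Assumption 3 holds and $d\ge2|X|-2$. Outside a Lebesgue-null set of pairs $(q,\pi)$, every problem that satisfies Assumptions 1 and 2 is rich.*

*Proof.* See Appendix A.4.

In a rich problem, there are models near $\theta(\sigma)$ whose divergence exceeds that of $\theta(\sigma)$ by the same small amount $\eta$ under every action. Such a model can be chosen to favor any nearly optimal action. The agent's behavior does not affect the expected evidence about $\eta$. Her posterior therefore moves toward $\eta=0$ on a timetable set by the prior. In this way the prior acts as a clock, and it can attach a chosen action to each reading of the clock.

**Theorem 4.** *Suppose the problem is rich, and fix $\beta\in[0,1)$ and $\varepsilon>0$.*

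*(i) Let $(\hat x_t)$ be any admissible sequence, with frequencies $\hat\sigma_t$. There is a full-support prior such that, under every optimal policy, $\Pr(|\sigma_t-\hat\sigma_t|\to0)\ge1-\varepsilon$.*

*(ii) A set is the limit set of $(\sigma_t)$ with positive probability under some full-support prior if and only if it is internally chain transitive for (1). In that case the probability can be made at least $1-\varepsilon$.*

*Proof.* See Appendix A.6.

In particular, every periodic orbit of (1), stable or not, is a possible long-run outcome of a rich problem. We do not know whether Theorem 4 holds generically for $|X|\le d<2|X|-2$.

## 6 Relationship to the differential inclusion approach

Theorems 2 and 4 show that EPY's necessary conditions cannot be improved without restricting the prior or the dimension of the model. They also show that the slack in earlier learning foundations is unnecessary in these classes of problems.

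Proposition 1 contradicts Proposition 3 in the arXiv version of EPY, and the reason can be located. Their Theorem 2 compares the path with solutions of (1) that start exactly at the current frequency. It follows a definition in Benaïm, Hofbauer and Sorin (2005), which those authors later corrected in a note, after an observation by Schechtman. The valid statement compares the path with solutions from all starting points. Near a repelling equilibrium the difference matters, because the constant solution then qualifies. Lemma 2 needs only the valid statement, and Theorem 3(i) recovers the one-dimensional conclusion by another argument.

## References

Benaïm, M., and M. W. Hirsch (1996). Asymptotic pseudotrajectories and chain recurrent flows, with applications. *J. Dynamics and Differential Equations* 8.

Benaïm, M., J. Hofbauer, and S. Sorin (2005). Stochastic approximations and differential inclusions. *SIAM J. Control and Optimization* 44. Corrected in their "A note on asymptotic pseudo trajectories for set-valued dynamics."

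Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. *Annals of Mathematical Statistics* 37.

Diaconis, P., and D. Freedman (1986). On the consistency of Bayes estimates. *Annals of Statistics* 14.

Esponda, I., and D. Pouzo (2016). Berk–Nash equilibrium: A framework for modeling agents with misspecified models. *Econometrica* 84.

Esponda, I., and D. Pouzo (2025). Berk–Nash rationalizability. arXiv:2505.20708.

Esponda, I., and D. Pouzo (2026). Learning and equilibrium under model misspecification. arXiv:2601.09891.

Esponda, I., D. Pouzo, and Y. Yamamoto (2019). Asymptotic behavior of Bayesian learners with misspecified models. arXiv:1904.08551. Published in *J. Economic Theory* 195 (2021).

Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. *Review of Economic Studies* 90.

Fudenberg, D., and D. M. Kreps (1993). Learning mixed equilibria. *Games and Economic Behavior* 5.

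Fudenberg, D., G. Lanzani, and P. Strack (2021). Limit points of endogenous misspecified learning. *Econometrica* 89.

Fudenberg, D., G. Romanyuk, and P. Strack (2017). Active learning with a misspecified prior. *Theoretical Economics* 12.

Guillemin, V., and A. Pollack (1974). *Differential Topology*. Prentice-Hall.

Hautus, M. L. J. (1970). Stabilization, controllability and observability of linear autonomous systems. *Indagationes Mathematicae* 32.

Heidhues, P., B. Kőszegi, and P. Strack (2018). Unrealistic expectations and misguided learning. *Econometrica* 86.

Heidhues, P., B. Kőszegi, and P. Strack (2021). Convergence in models of misspecified learning. *Theoretical Economics* 16.

Hofbauer, J., and W. H. Sandholm (2009). Stable games and their dynamics. *J. Economic Theory* 144.

Jin, D. J. (2026). Singular equilibrium and selection of narratives. arXiv:2610.11615.

Kaji, T., M. Kandori, and Y. Yamamoto (2026). Persistent misperception with correctly specified models, Parts I and II. arXiv:2611.39026 and 2611.39027.

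Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. *J. Economic Theory* 55.

Toonsi, S. A., and J. S. Shamma (2023). Higher-order uncoupled dynamics do not lead to Nash equilibrium – except when they do. arXiv:2304.04282.

Toonsi, S. A., and J. S. Shamma (2025). Higher-order uncoupled learning dynamics and Nash equilibrium. arXiv:2506.10874.

## A Appendix

The letters $c$ and $C$ denote positive constants that may change from line to line. By Assumption 2, the implicit function theorem, and compactness, $\theta(\cdot)$ is smooth and
$$c|\theta-\theta(\sigma)|^2\le K(\theta,\sigma)-K^*(\sigma)\le C|\theta-\theta(\sigma)|^2.\tag{2}$$

We often give the agent a *head start*. Given an integer $T\ge0$, a frequency $\sigma^0$, and a finite measure $\nu$ on $\Theta$, take the prior proportional to $e^{-TK(\theta,\sigma^0)}\nu(d\theta)$. Relabel dates so that this prior is $\mu_T$ and her first action is $x_{T+1}$. Put
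$$\bar\sigma_t=\frac1t\Big(T\sigma^0+\sum_{\tau=T+1}^t\mathbf 1_{x_\tau}\Big),\qquad e_t(x,y)=\sum_{\tau=T+1}^t1\{x_\tau=x\}\big(1\{y_\tau=y\}-q(y\mid x)\big).$$
The difference between $\bar\sigma_t$ and her actual frequency tends to zero. For any reference model $\theta^\circ$, her posterior is proportional to $e^{\Lambda_t}\nu$, where
$$\Lambda_t(\theta)=-t\big[K(\theta,\bar\sigma_t)-K(\theta^\circ,\bar\sigma_t)\big]+\sum_{x,y}e_t(x,y)\ln\frac{q_\theta(y\mid x)}{q_{\theta^\circ}(y\mid x)}.\tag{3}$$
The $e_t(x,y)$ are martingales with bounded increments. By Azuma's inequality, the event
$$E_T=\{|e_t|\le t^{0.55}\text{ for all }t\ge T\}$$
has probability tending to one as $T\to\infty$, uniformly over policies. Without a head start, the same bound holds almost surely for all large $t$.

### A.1 Proofs of Lemmas 1 and 2

*Lemma 1.* Let $V_f(\theta)$ be the discounted payoff of a strategy $f$ when $\theta$ is true. Under $\theta$ and $\theta'$, the laws of the first $k$ consequences differ by at most $Ck|\theta-\theta'|$ in total variation. Hence $V_f$ is Lipschitz, uniformly in $f$.

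Let an optimal strategy play $x$ and continue with $f_y$ after observing $y$. Consider the following alternative. Play $x'$, ignore its consequence, draw $y$ from $\int q_\theta(\cdot\mid x)\mu(d\theta)$, and continue with $f_y$. This cannot be better, so
$$U(x',\mu)-U(x,\mu)\le\beta\sum_y\operatorname{Cov}_\mu\big(q_\theta(y\mid x),V_{f_y}(\theta)\big).$$
Each covariance is between two Lipschitz functions, and so is at most $C\int|\theta-\theta^\circ|^2d\mu$. ∎

*Lemma 2.* Take $T=0$ and $\nu=\mu_0$. For each radius, the balls centered in the compact set $\theta(\Delta X)$ have prior mass bounded away from zero. So (2) and (3) give $\int|\theta-\theta(\sigma_t)|^2d\mu_t\to0$ almost surely, and Lemma 1 gives admissibility.

If $\sigma_t\to\sigma$, each action in the support of $\sigma$ is played infinitely often, and so has zero loss at $\sigma$.

By compactness, admissibility also gives $x_{t+1}\in B(\sigma'_t)$ for some $\sigma'_t$ with $|\sigma'_t-\sigma_t|\to0$. The interpolated frequency is then a bounded perturbed solution of (1). The limit set of such a solution is internally chain transitive (Benaïm, Hofbauer and Sorin, 2005, Theorem 3.6). ∎

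### A.2 Proof of Proposition 1

Let $S^i_t=\sum_{\tau\le t}y^i_\tau$. The posterior is a product measure. Under a uniform prior on $[-1,1]$, the posterior mean of $\theta_i$ is $S^i_t/(t+2)$. Truncation to $[-3/4,3/4]$ changes this by $O(e^{-ct})$ when $|S^i_t|\le t/2$.

Since $\ln(1+a)\le a-a^2/4$ for $|a|\le3/4$, the posterior odds of $\theta_2\ne0$ are at most
$$\int_{\mathbb R}\exp(S^2_ta-ta^2/4)\,da=Ct^{-1/2}\exp\big((S^2_t)^2/t\big).$$
Suppose $|S^1_t|\le t/2$ and $|S^2_t|\le\frac12\sqrt{t\ln t}$. The odds are then $O(t^{-1/4})$, so
$$(t+2)\int(\theta_1+2\theta_2)\,d\mu_t=S^1_t+o(t^{1/3}).$$
For large $t$, the agent therefore plays $\operatorname{sign}S^1_t$ if also $|S^1_t|>t^{1/3}$.

Fix a large even $T$, and condition on the positive-probability event $S^1_T=S^2_T=0$. For $t\ge T$, write
$$S^1_t=\xi^1_t-\tfrac12\sum_{\tau=T+1}^tx_\tau,\qquad S^2_t=\xi^2_t+\tfrac12\sum_{\tau=T+1}^tx_\tau,$$
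where $\xi^1$ and $\xi^2$ are martingales with bounded increments. With conditional probability tending to one as $T\to\infty$,

- $|\xi^i_t|\le\frac18\sqrt{t\ln t}$ for $i=1,2$ and all $t\ge T$, by the maximal Azuma inequality on dyadic blocks;
- $|\xi^1_t-\xi^1_k|\le(t-k)/4$ whenever $T\le k\le t-t^{1/3}/2$, by Azuma's inequality and a union bound.

On this event we claim that $|S^1_t|\le2t^{1/3}$ for all $t\ge T$. Suppose $t$ is the first violation, say with $S^1_t>0$. Because $S^2=\xi^1+\xi^2-S^1$, the required bound on $S^2$ holds from $T$ to $t-1$. Let $k$ be the earliest date such that $S^1_\tau>\tau^{1/3}$ for all $\tau\in[k,t]$. Then $S^1_k\le t^{1/3}+1$, so $t-k\ge t^{1/3}/2$. Action $1$ is played at dates $k+1,\dots,t$, so $S^1_t-S^1_k\le-(t-k)/4$. This is a contradiction.

Hence $\sum_{\tau=T+1}^tx_\tau=2(\xi^1_t-S^1_t)=o(t)$. ∎

### A.3 Proof of Theorem 1

Write $\bar K(\theta)=K(\theta,\sigma^*)-K^*(\sigma^*)$. We use a head start with $\sigma^0=\sigma^*$ and reference model $\theta^*$.

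Suppose first that $|B|=1$, and let $\nu$ be Lebesgue measure. On $E_T$, as long as the equilibrium action has been played, $\Lambda_t=-t\bar K+O(t^{0.55})$. For large $T$, the posterior is then concentrated enough that Lemma 1 forces the same action again. This proves the pure case.

Now let $m=|B|-1\ge1$ and $Z=Z_B$. By the Morse lemma, there is a smooth chart $\varphi$ near zero with $\varphi(0)=\theta^*$ and $\bar K(\varphi(s))=|s|^2/2$. We compute all gradients in this chart. Doing so multiplies $G$ and $P$ by the same invertible matrix, which preserves stabilizability.

**Step 1. A stabilizing covariance.** We use the Hautus (1970) test. For real matrices $A$ and $F$, if no eigenvector of $A$ whose eigenvalue has nonnegative real part lies in $\ker F$, then there is a real $J$ such that all eigenvalues of $A+JF$ have negative real part.

Let $W_0=(P^\top P)^{-1}P^\top$ and $\Pi=I-PW_0$. If $W_0Gz=\lambda z$ and $\Pi Gz=0$, then $Gz=\lambda Pz$. So the test applies to $A=W_0G$ and $F=\Pi G$. The map $W=W_0+J\Pi$ then satisfies $WP=I$, and all eigenvalues of $WG$ have negative real part.

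By Lyapunov's theorem, there is a symmetric positive definite $R$ on $Z$ with $z\cdot RWGz<0$ for all $z\ne0$. Put $\Sigma=W^\top RW$, scaled to have trace one. This matrix is positive semidefinite of rank $m$, and
$$Pz\cdot\Sigma Gz\le-c|z|^2\qquad\text{for all }z\in Z.\tag{4}$$
Let $V$ be its range, which is the range of $W^\top$. Since $P^\top W^\top=I$, the map $P^\top$ is injective on $V$.

**Step 2. Directions.** There are unit vectors $s_0,\dots,s_m\in V$ and positive weights $p_0,\dots,p_m$ with
$$\sum_jp_j=1,\qquad\sum_jp_js_j=0,\qquad\sum_jp_js_js_j^\top=\Sigma.\tag{5}$$

To see this, consider the quadratic form $(f,b)\mapsto f\cdot\Sigma f-b^2$ on $V\times\mathbb R$. It has trace zero, so it vanishes at some unit vector. Its restriction to the orthogonal complement of that vector again has trace zero. By induction, it vanishes on an orthonormal basis $(f_j,b_j)_{j=0}^m$.

Each $b_j$ is nonzero, because $\Sigma$ is positive definite on $V$. Set $p_j=b_j^2$ and $s_j=\Sigma^{1/2}f_j/b_j$. Then $|s_j|=1$. The identities $\sum b_j^2=1$, $\sum b_jf_j=0$, and $\sum f_jf_j^\top=I_V$ give (5).

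The $s_j$ span $V$, so their only linear relation, up to scale, is the one in (5).

**Step 3. A deterministic lemma.** Let $\tilde u_x=P(\mathbf 1_x-\sigma^*)$ and $h(v)=\max_{x\in B}\tilde u_x\cdot v$. We have $\sum_x\sigma^*(x)\tilde u_x=0$, and $P^\top$ is injective on $V$. Hence $h(v)\ge c|v|$ on $V$.

**Lemma 3.** *There is $\epsilon_0>0$ with the following property. Let $L\in(0,1]$, let $\mathbf v:[0,L]\to V$, and let $\alpha:[0,L]\to\Delta B$ be measurable. Suppose that $h(\mathbf v(0))\le1$, that*
$$\Big|\mathbf v(\tau)-\mathbf v(0)-\int_0^\tau\Sigma G(\alpha(a)-\sigma^*)\,da\Big|\le\epsilon_0\quad\text{for all }\tau,$$
*and that, for almost every $\tau$, $\alpha(\tau)$ is supported on actions with $\tilde u_x\cdot\mathbf v(\tau)\ge h(\mathbf v(\tau))-\epsilon_0$. Then $h(\mathbf v(L))\le2$. If $L\ge1/2$, then $h(\mathbf v(L))\le1$.*

*Proof.* Otherwise, take counterexamples with $\epsilon_0\to0$, and extend each $\alpha$ to $[0,1]$ by $\sigma^*$. Along a subsequence, the lengths and initial points converge, the functions $\alpha$ converge weakly in $L^2$, and their integrals converge uniformly.

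The limit satisfies $\dot{\mathbf v}=\Sigma G(\alpha-\sigma^*)$. An action that is not a maximizer in $h(\mathbf v(\tau))$ is unused near $\tau$ late in the sequence. So the limit $\alpha(\tau)$ is supported on maximizers for almost every $\tau$.

Wherever $h\circ\mathbf v$ and $\mathbf v$ are differentiable, the derivative of $h\circ\mathbf v$ equals $\tilde u_x\cdot\dot{\mathbf v}$ for every maximizer $x$. Averaging with the weights $\alpha$ and using (4) gives
$$\frac{d}{d\tau}h(\mathbf v)=P(\alpha-\sigma^*)\cdot\Sigma G(\alpha-\sigma^*)\le-c|\alpha-\sigma^*|^2.$$
When $h(\mathbf v)>0$, some action in $B$ is not a maximizer, so $|\alpha-\sigma^*|\ge\min_{x\in B}\sigma^*(x)$. Thus $h(\mathbf v(\tau))\le\max\{1-c\tau,0\}$. This contradicts the choice of counterexamples. ∎

**Step 4. The prior.** Fix small numbers $\delta,r_0>0$, to be chosen below. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to one on $[0,r_0/2]$ and to zero on $[r_0,\infty)$. Define the radial measure
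$$\varrho(dr)=\chi(r)e^{-r^{-1/2}}dr.$$
Let $\omega_j$ be a probability measure on the unit sphere with a smooth density, supported within $\delta$ of $s_j$. If $d=1$, take the point mass at $s_j$.

Let $\nu_j$ be the image of $\varrho\otimes\omega_j$ under $(r,\omega)\mapsto\varphi(r\omega)$. Let $\nu_*$ have density $\exp(-|\theta-\theta^*|^{-2/3})$ on $\Theta$. Take
$$\nu=\sum_jp_j\nu_j+\nu_*.$$
For every $T$, the resulting prior has a density as claimed in the theorem. We regard it as a mixture of the components $0,\dots,m,*$.

Define
$$D_t=t(\bar\sigma_t-\sigma^*),\qquad M^j_t=\int e^{\Lambda_t}d\nu_j,\qquad w^j_t=\ln M^j_t-\sum_ip_i\ln M^i_t,\qquad v_t=\sum_jp_jw^j_ts_j.$$
Since $\sum_jp_jw^j_t=0$, the last remark of Step 2 gives $c|w_t|\le|v_t|\le C|w_t|$. At the start, $D_T=0$. Also $v_T=0$, because $\Lambda_T(\varphi(s))=-T|s|^2/2$ and all the $\nu_j$ have the same radial part.

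Put $r_t=(2t)^{-2/5}$, and let $\psi_{t+1}$ be the gradient of $\ln q_{\varphi(s)}(y_{t+1}\mid x_{t+1})$ at $s=0$. Its conditional mean is $g_{x_{t+1}}$, which equals $G(\mathbf 1_{x_{t+1}}-\sigma^*)$ when $x_{t+1}\in B$.

**Step 5. Estimates.**

**Lemma 4.** *There is $C$, independent of $\delta$, $r_0$ and $T$, with the following property. Let $\delta$ and $r_0$ be sufficiently small, and then let $T$ be sufficiently large. On $E_T$, at every date $t\ge T$ with $D_t\in Z$ and $|w_t|\le1$:*

*(a) $|D_t|\le Ct^{0.55}$;*

*(b) $x_{t+1}\in B$ and $\tilde u_{x_{t+1}}\cdot v_t\ge h(v_t)-C(|v_t|^2+\delta)$;*

*(c) $|v_{t+1}-v_t-r_t\Sigma\psi_{t+1}|\le C\delta r_t$.*

*Proof.* We begin with the radial law. Let $\gamma(a)=a^{-1/2}+a^2/4$. This function has its unique minimum at $a=1$ and satisfies $\gamma(a)\ge ca$. Moreover,
$$r^{-1/2}+tr^2/2=(2t)^{1/5}\gamma(r/r_t).\tag{6}$$
Hence, for large $t$, the probability measure $\varrho_t\propto e^{-tr^2/2}\varrho$ gives mass at least $1/2$ to $\{r\ge r_t/2\}$.

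(a) By (3), on the support of $\nu_j$,
$$\Lambda_t(\varphi(r\omega))=-tr^2/2+r\Big[s_j\cdot GD_t+O\big((\delta+r_0)|D_t|+t^{0.55}\big)\Big].\tag{7}$$
By (4) and (5), the linear map $D\mapsto(s_j\cdot GD)_j$ is injective on $Z$, and its coordinates have $p$-weighted mean zero. So there are $i$ and $j$ with $s_i\cdot GD_t\ge c|D_t|$ and $s_j\cdot GD_t\le-c|D_t|$.

Take $\delta+r_0$ small. If $|D_t|>C_1t^{0.55}$ for a large enough constant $C_1$, the bracket in (7) is at least $t^{0.55}$ on component $i$ and is nonpositive on component $j$. Then
$$\frac{M^i_t}{M^j_t}\ge\int e^{rt^{0.55}}\varrho_t(dr)\ge\tfrac12\exp\big(r_tt^{0.55}/2\big).$$
The exponent is of order $t^{0.15}$, which contradicts $|w_t|\le1$ for large $T$. This proves (a).

We next locate the posterior. By (a) and (3),
$$|\Lambda_t(\theta)+t\bar K(\theta)|\le Ct^{0.55}|\theta-\theta^*|\quad\text{on }\Theta.$$
Together with (6), this shows that on component $j$,
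$$\Lambda_t-r^{-1/2}=-(2t)^{1/5}\gamma(r/r_t)\big(1+O(t^{-0.05})\big).$$
Hence $M^j_t\ge e^{-Ct^{1/5}}$. Also, the posterior conditional on component $j$ gives mass at most $e^{-c_\delta t^{1/5}}$ to $\{|r/r_t-1|>\delta\}$, for some $c_\delta>0$. Writing $E^j_t$ for this conditional expectation, we obtain, for large $T$,
$$E^j_t|s-r_ts_j|\le3\delta r_t,\qquad E^j_t|s|^2\le Cr_t^2.\tag{8}$$

For the remaining component, put $a=|\theta-\theta^*|$. By (2),
$$\Lambda_t-a^{-2/3}\le-cta^2-a^{-2/3}+Ct^{0.1}\le-ct^{1/4}.$$
So that component has posterior weight at most $e^{-ct^{1/4}}$.

(b) Apart from this negligible weight, component $j$ has posterior probability
$$\frac{p_je^{w^j_t}}{\sum_ip_ie^{w^i_t}}=p_j(1+w^j_t)+O(|w_t|^2).$$
A Taylor expansion, with (5) and (8), gives for every $x\in X$
$$U(x,\mu_t)=U(x,\theta^*)+r_t\big[u_x\cdot v_t+O(|v_t|^2+\delta)\big].$$
Also $\int|\theta-\theta^*|^2d\mu_t\le Cr_t^2$. Take $T$ so large that $(1+C_\beta)r_T\le\delta$. The values $U(x,\theta^*)$ are equal on $B$ and strictly lower off $B$. For large $T$, Lemma 1 therefore gives (b).

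(c) By (8),
$$\ln\frac{M^j_{t+1}}{M^j_t}=\ln E^j_t\Big[\frac{q_\theta(y_{t+1}\mid x_{t+1})}{q_{\theta^*}(y_{t+1}\mid x_{t+1})}\Big]=r_t\big[s_j\cdot\psi_{t+1}+O(\delta)\big].$$
By (5), $v_t=\sum_jp_js_j\ln M^j_t$. Multiplying the display by $p_js_j$ and summing gives (c). ∎

**Step 6. Conclusion.** We choose the constants in order.

1. Choose $\rho>0$ so small that $h(v_t)\le2\rho$ implies both $|w_t|\le1$ and $C|v_t|^2\le\epsilon_0\rho/2$, where $C$ is the constant of Lemma 4.
2. Choose $\delta$ and $r_0$ small enough for Lemma 4, with $C\delta\le\epsilon_0\rho/3$ and $\rho\le1$.
3. Choose $T$ large.

Divide time into deterministic blocks $T=t_0<t_1<\cdots$ such that $\sum_{t=t_k}^{t_{k+1}-1}r_t\in[\rho/2,\rho]$. Let $E'_T$ be the event that, in every block, all partial sums of the martingale differences $r_t\Sigma(\psi_{t+1}-g_{x_{t+1}})$ have norm at most $\epsilon_0\rho/3$.

The sum of $r_t^2$ over block $k$ is at most $\rho r_{t_k}$. The maximal Azuma inequality therefore gives
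$$1-\Pr(E'_T)\le\sum_kC\exp(-c\rho/r_{t_k})\le\sum_{t\ge T}C\exp(-c\rho t^{2/5}).$$
For large $T$, then, $\Pr(E_T\cap E'_T)\ge1-\varepsilon$ under every policy.

On this event we show by induction that $D_t\in Z$ and $h(v_t)\le2\rho$ at all dates, and that $h(v_{t_k})\le\rho$ at the start of each block. These statements hold at $T$. Suppose they hold through a date $t$ with $t_k\le t<t_{k+1}$. Then Lemma 4 applies at $t_k,\dots,t$. In particular $x_{t+1}\in B$, so $D_{t+1}\in Z$.

Set $\tau_i=\rho^{-1}\sum_{l=t_k}^{i-1}r_l$ and $L=\tau_{t+1}$. On $[\tau_i,\tau_{i+1})$, let $\mathbf v=v_i/\rho$ and $\alpha=\mathbf 1_{x_{i+1}}$, and let $\mathbf v(L)=v_{t+1}/\rho$. By (b), $\alpha$ satisfies the support condition of Lemma 3. By (c) and $E'_T$, the error in the integral condition is at most $2\epsilon_0/3+O(r_T/\rho)$, which is below $\epsilon_0$ for large $T$.

Lemma 3 gives $h(v_{t+1})\le2\rho$. If $t+1=t_{k+1}$, then $L\ge1/2$, and the lemma gives $h(v_{t+1})\le\rho$. This completes the induction.

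Thus (a) holds at all dates, and $|\bar\sigma_t-\sigma^*|\le Ct^{-0.45}\to0$. ∎

### A.4 Proofs of Theorem 2 and Proposition 2

We use parametric transversality (Guillemin and Pollack, 1974, Chapter 2). Suppose a smooth system of equations has a surjective derivative with respect to some parameters. Then, for almost every parameter value, its derivative with respect to the unknowns is surjective at every solution. In particular, it has no solution if there are more equations than unknowns.

By Assumption 3, for each $\theta$ the linear map
$$\pi\mapsto\big(U(x,\theta),\nabla_\theta U(x,\theta)\big)_{x\in X}$$
is onto. Indeed, the gradients can be set freely, and adding a constant to $\pi(x,\cdot)$ changes only the level.

*Theorem 2.* Fix a support $B$ with $n$ elements, and let $\sigma$ range over the relative interior of $\Delta B$. Equilibrium requires $n-1$ indifference equations in $n-1$ unknowns. Let $H$ be the Hessian of $K(\cdot,\sigma)$ at $\theta(\sigma)$. The derivative of $\theta(\cdot)$ is $H^{-1}G$, so the derivative of the system is $P^\top H^{-1}G$. For almost every $\pi$, this matrix is invertible at every solution. Hence $P$ and $G$ are injective and $n\le d+1$.

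A tie with an action outside $B$ would add an equation, so for almost every $\pi$ there is no such tie. This proves (i).

Now let $2\le n\le d$. If $Gz=\lambda Pz$ with $z\ne0$, injectivity gives $\lambda\neq0$. So $Pz=\lambda'Gz$ for some $\lambda'\in\mathbb C$. There are two cases.

- If $z$ is a multiple of a real vector, we may take $z$ real with $|z|=1$, and then $\lambda'$ is real. With the indifference conditions, there are $n-1+d$ equations in $2(n-1)$ unknowns.
- Otherwise, the real and imaginary parts of $z$ are linearly independent. Normalize one coordinate of $z$ to one. There are then $n-1+2d$ real equations in $3(n-1)$ real unknowns.

In both cases the derivative with respect to $\pi$ is surjective, and equations outnumber unknowns. There are finitely many supports and normalizations, so (ii) follows. Part (iii) follows from (ii), Theorem 1, and Lemma 2. ∎

*Proposition 2.* We have $g_x=\sum_yq(y\mid x)\nabla_\theta\ln q_\theta(y\mid x)$. The score vectors span $\mathbb R^d$ and have zero in their convex hull, so their differences span $\mathbb R^d$. Varying $q$ therefore moves $(g_x)_{x\in X}$ freely.

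Fix a nonempty $B\subseteq X$. The unknowns are an interior $\theta$, a point $\sigma$ in the affine hull of $\Delta X$, and a unit vector $(z,z')\in Z_X\times Z_B$. Consider the system
$$\sum_x\sigma(x)g_x=0,\qquad U(\cdot,\theta)\text{ is constant on }B,\qquad Gz+Pz'=0.$$
If $z'\ne0$, then $\pi$ controls the last two groups of equations without affecting the first, and $q$ controls the first. If $z'=0$, then $z$ and $\sigma$ are linearly independent. In that case $q$ controls the first and third groups, and $\pi$ controls the second.

There are $2d+|B|-1$ equations and $d+2|X|+|B|-4$ unknowns. So for $d\ge2|X|-2$ there is generically no solution. Finally, $2|X|-2\ge|X|$. ∎

### A.5 Proof of Theorem 3

Translate so that $\theta^*=0$, and use no head start. Work on the event $\{\sigma_t\to\sigma^*\}$. By (3), on this event $\Lambda_t/t\to-\bar K$ uniformly, almost surely. So the posterior from any full-support prior concentrates at zero, and eventually only actions in $B$ are played.

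*(i)* Write $B=\{x^+,x^-\}$ with $u_{x^+}>u_{x^-}$. Then $g_{x^+}>0>g_{x^-}$. For each $x\in B$, the score $\psi$ at zero has mean $g_x\ne0$ under $q$ and mean zero under $q_{\theta^*}$. It therefore takes both signs with positive probability.

Fix a large $R$ and then a small $\rho\le1/R$. Define $\zeta_t$ by
$$\int_{-\rho}^\rho\theta e^{-\zeta_t\theta}\mu_t(d\theta)=0.$$
The integral is strictly decreasing in $\zeta_t$ and takes both signs, so the solution exists and is unique. On $[-\rho,\rho]$, the one-period likelihood ratio is $\exp(\theta(\psi_{t+1}+O(\rho)))$. Since $\theta e^{b\theta}$ is increasing in $b$,
$$|\zeta_{t+1}-\zeta_t-\psi_{t+1}|\le C\rho.\tag{9}$$

If $\zeta_t\ge R$, then
$$\int_{-\rho}^\rho\theta\,d\mu_t\ge\int_{-\rho}^\rho\theta(1-e^{-R\theta})\,d\mu_t\ge\frac R2\int_{-\rho}^\rho\theta^2\,d\mu_t.$$
On the convergence event, $\mu_t(|\theta|>\rho)$ is negligible relative to the last integral. Indeed, on some interval inside $(0,\rho)$ and away from zero, $\bar K$ is strictly below its infimum over $|\theta|\ge\rho$.

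For large $R$, a Taylor expansion of $U$ and Lemma 1 now show that, eventually, $\zeta_t\ge R$ implies $x_{t+1}=x^+$. Symmetrically, $\zeta_t\le-R$ implies $x_{t+1}=x^-$.

Let $A_k$ be the event that both implications hold from date $k$ on, that only actions in $B$ are played from then on, and that both are played infinitely often. Up to a null set, the convergence event lies in $\bigcup_kA_k$.

Consider any history at a date $t\ge k$, say with $\zeta_t\ge0$. For small $\rho$, (9) shows that under either action in $B$, $\zeta$ rises by at least $c$ with probability at least $c$. Under $x^+$, its drift is at least $c$.

Fix a large $R'$. With probability bounded away from zero, either an action outside $B$ is played or $\zeta$ exceeds $R'$ within a bounded number of periods. From there, Azuma's inequality bounds by $1/2$ the probability that $\zeta$ falls below $R$ during an uninterrupted run of $x^+$. If it does not, then either $x^+$ is played forever or the first implication is violated.

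So the conditional probability that $A_k$ fails is bounded away from zero at every such history. Lévy's zero–one law gives $\Pr(A_k)=0$.

*(ii)* Let $\tilde\mu_0$ be the prior conditioned on $\theta\ne0$, and let $\tilde\mu_t$ be its posterior. Put
$$s_t=\int\theta\,d\tilde\mu_t,\qquad M_t=\int e^{\Lambda_t}d\tilde\mu_0,\qquad A_t=\sum_{\tau<t}|s_\tau|.$$
The mean of $\mu_t$ is a positive multiple of $s_t$, and $U$ is affine. So eventually $x_{t+1}$ maximizes $u_x\cdot s_t$ over $B$. Definition 2 and compactness then give $g_{x_{t+1}}\cdot s_t\ge c|s_t|$.

Because $q_\theta$ is affine,
$$\ln\frac{M_{t+1}}{M_t}=\ln\frac{q_{s_t}(y_{t+1}\mid x_{t+1})}{q_0(y_{t+1}\mid x_{t+1})}.$$
This increment is $O(|s_t|)$. Its conditional mean is $g_{x_{t+1}}\cdot s_t+O(|s_t|^2)$, which is eventually at least $c|s_t|$ because $s_t\to0$. The martingale part of $\ln M_t$ has predictable quadratic variation $O(A_t)$, so it is $O(1)+o(A_t)$ almost surely. Hence
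$$\ln M_t\ge cA_t-O(1).\tag{10}$$

On the other hand, $\Lambda_t$ is concave with $\Lambda_t(0)=0$, and (3) gives $\nabla\Lambda_t(0)=o(t)$. Therefore
$$\ln M_t+\operatorname{KL}(\tilde\mu_t\Vert\tilde\mu_0)=\int\Lambda_t\,d\tilde\mu_t\le\nabla\Lambda_t(0)\cdot s_t\le o(t)|s_t|.$$
The relative entropy tends to infinity, because $\tilde\mu_t$ concentrates at a point that $\tilde\mu_0$ does not charge. With (10), this gives $|s_t|\ge2(A_t+1)/t$ for all large $t$.

Then $A_{t+1}+1\ge(1+2/t)(A_t+1)$, so $A_t$ grows at least quadratically. This contradicts $A_t\le Ct$. ∎

### A.6 Proof of Theorem 4

**Lemma 5.** *In a rich problem, there are constants $c,C,\bar\eta>0$ and a Borel map $\vartheta:\Delta X\times(0,\bar\eta]\times X\to\Theta$ such that $\vartheta=\vartheta(\sigma,\eta,x)$ satisfies:*

*(a) $K(\vartheta,x')=K(\theta(\sigma),x')+\eta$ for all $x'$;*

*(b) $|\vartheta-\theta(\sigma)|\le C\sqrt\eta$;*

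*(c) if $\ell(x,\sigma)\le c\sqrt\eta$, then $U(x,\vartheta)-U(x',\vartheta)\ge c\sqrt\eta$ for all $x'\ne x$.*

*Proof.* By compactness, it suffices to construct $\vartheta$ near each $\sigma^\circ$ and then use a finite Borel partition. Let $B=B(\sigma^\circ)$. Near $\sigma^\circ$, actions outside $B$ have loss bounded away from zero.

By richness, the differences of $K$ across $X$ and the differences of $U$ across $B$ form part of a smooth coordinate system near $\theta(\sigma^\circ)$. Starting from $\theta(\sigma)$, move along a straight line $a\mapsto\theta_a$ in these coordinates, holding the differences of $K$ fixed. If $x\in B$ and $|B|\ge2$, choose the line so that the advantage of $x$ over each other action in $B$ rises by $a$. Otherwise choose any such line, which exists because $d\ge|X|$.

The distance $|\theta_a-\theta(\sigma)|$ is of order $a$. The quantity $K(\theta_a,x')-K(\theta(\sigma),x')$ does not depend on $x'$, so it equals $K(\theta_a,\sigma)-K^*(\sigma)$. By (2), it is of order $a^2$.

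Let $a$ be the least value at which it equals $\eta$, and put $\vartheta=\theta_a$. This choice is Borel, and $a$ is of order $\sqrt\eta$, which gives (a) and (b). For small $c$ and $\bar\eta$, the hypothesis of (c) forces $x\in B$, and (c) follows. ∎

*Part (i).* **Step 1. The plan.** Reorder the planned actions within each interval of dates $(k^{20},(k+1)^{20}]$ so that equal actions are adjacent. This changes $\hat\sigma_t$ by $O(t^{-0.05})$. It preserves admissibility, because $\ell$ is Lipschitz in $\sigma$. We may therefore assume that the plan switches actions $O(t^{0.05})$ times by date $t$.

Call $t$ *quiet* if $\hat x_{k+1}=\hat x_{t+1}$ whenever $|k-t|\le t^{0.9}$. Only $O(t^{0.95})$ dates up to $t$ are not quiet.

**Step 2. The clock.** Define
$$\eta_k=\sup_{i\ge k}\ell(\hat x_{i+1},\hat\sigma_i)+\sum_{i\ge k}i^{-1.05}.$$
Then $\eta_k\to0$, $\eta_k\ge k^{-0.05}$, and $\eta_k-\eta_{k+1}\ge k^{-1.05}$. Choose $k_0$ with $\eta_{k_0}\le\bar\eta$. For $k\ge k_0$, set
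$$\kappa_{k_0}=0,\qquad\kappa_{k+1}=\kappa_k+k(\eta_k-\eta_{k+1}),\qquad f_t(k)=\kappa_k+t\eta_k.$$
Then $\sum_ke^{-\kappa_k}<\infty$, and
$$f_t(k+1)-f_t(k)=(k-t)(\eta_k-\eta_{k+1}).$$

So $f_t$ is minimized at $k=t$. Its minimum is $o(t)$, because $f_t(t)\le\kappa_k+t\eta_k$ for each fixed $k$. For large $t$, we have $f_t(k)-f_t(t)\ge ct^{0.75}$ whenever $|k-t|>t^{0.9}$. Beyond $2t$, the increments are at least $k^{-0.05}/2$. Hence
$$\sum_{|k-t|>t^{0.9}}e^{-f_t(k)}\le e^{-f_t(t)-ct^{0.75}}.\tag{11}$$

**Step 3. The prior.** Let $\nu_k$ be the law of $\vartheta(\sigma',\eta_k,\hat x_{k+1})$ when $\sigma'$ is uniform on $\Delta X$.

The compact set $\theta(\Delta X)$ is Lebesgue-null, because $d>|X|-1$. Choose a sequence $(\theta_i)$ that is dense in $\Theta$ and avoids this set. Then $b_i=\min_\sigma[K(\theta_i,\sigma)-K^*(\sigma)]$ is positive. Let $\nu_*$ give $\theta_i$ the mass
$$2^{-i}\min\Big\{1,\ \inf_{t\ge k_0}\exp\big(tb_i-f_t(t)-t^{0.7}\big)\Big\}.$$
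This mass is positive because $f_t(t)=o(t)$.

Take $\nu=\sum_{k\ge k_0}e^{-\kappa_k}\nu_k+\nu_*$, which has full support. Give the agent a head start $T$ with $\sigma^0=\hat\sigma_T$.

**Step 4. The posterior.** Work on $E_T$, and use the reference model $\theta(\bar\sigma_t)$ in (3). By Lemma 5(a), the pair $(k,\sigma')$ has unnormalized posterior density
$$\exp\Big(-f_t(k)-t\big[K(\theta(\sigma'),\bar\sigma_t)-K^*(\bar\sigma_t)\big]+O(t^{0.55})\Big).$$
Taking $k=t$ and $|\sigma'-\bar\sigma_t|\le1/t$ shows that the total mass is at least $e^{-f_t(t)-Ct^{0.55}}$. The component $\nu_*$ contributes at most $e^{-f_t(t)-t^{0.7}+Ct^{0.55}}$. By (2) and (11), for large $T$, the posterior therefore gives probability at least $1-e^{-ct^{0.7}}$ to the pairs with
$$|k-t|\le t^{0.9},\qquad|\theta(\sigma')-\theta(\bar\sigma_t)|\le t^{-0.1}.\tag{12}$$

**Step 5. Induction.** We claim that $x_{t+1}=\hat x_{t+1}$ at every quiet $t\ge T$. Suppose this has held before a quiet date $t$. Then $|\bar\sigma_t-\hat\sigma_t|\le Ct^{-0.05}$, with $C$ independent of $T$.

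For the pairs in (12), we have $\hat x_{k+1}=\hat x_{t+1}$. Since the loss is a Lipschitz function of the fitted model,
$$\ell(\hat x_{k+1},\sigma')\le\ell(\hat x_{k+1},\hat\sigma_k)+Ct^{-0.05}\le C\eta_k.$$
For large $T$, Lemma 5(c) therefore applies. Lemma 5(b) also gives $|\vartheta-\theta(\bar\sigma_t)|^2\le C\eta_k$. So for these pairs and all $x'\ne\hat x_{t+1}$,
$$U(\hat x_{t+1},\vartheta)-U(x',\vartheta)-C_\beta|\vartheta-\theta(\bar\sigma_t)|^2\ge c\sqrt{\eta_k}-C\eta_k\ge t^{-0.1}.$$
The left side is bounded on the rest of $\Theta$, so its posterior mean is positive. Lemma 1 then rules out every $x'\ne\hat x_{t+1}$, which proves the claim.

Hence $|\bar\sigma_t-\hat\sigma_t|\to0$ on $E_T$. Undoing the relabeling of dates changes both frequencies by $O(T/t)$. Choosing $T$ with $\Pr(E_T)\ge1-\varepsilon$ proves (i).

*Part (ii).* Necessity is Lemma 2. For sufficiency, let $A$ be internally chain transitive. By (i), it suffices to find an admissible sequence whose frequency has limit set $A$.

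Concatenate chains that pass near the points of finer and finer finite nets of $A$, with errors tending to zero. This gives a path $\xi:[0,\infty)\to A$ with limit set $A$. Its jumps are at least one unit of time apart, and their sizes tend to zero. Between jumps,
$$\dot\xi=\alpha-\xi,\qquad\alpha(\tau)\in\Delta B(\xi(\tau))\text{ for almost every }\tau.$$

Let $\tilde\xi$ be the continuous solution of $\dot{\tilde\xi}=\alpha-\tilde\xi$ with $\tilde\xi(0)=\xi(0)$. The difference $\tilde\xi-\xi$ decays at rate $e^{-\tau}$ between jumps, so it tends to zero. Moreover,
$$t\,\tilde\xi(\ln t)=\xi(0)+\int_1^t\alpha(\ln a)\,da.$$

Draw the actions $\hat x_t$ independently from the distributions $\int_t^{t+1}\alpha(\ln a)\,da$. By the strong law of large numbers, almost surely $\hat\sigma_t-\tilde\xi(\ln t)\to0$, so $(\hat\sigma_t)$ has limit set $A$. Also, almost surely, each $\hat x_t$ belongs to $B(\xi(\ln a))$ for some $a\in[t,t+1]$. The distance from that point $\xi(\ln a)$ to $\hat\sigma_{t-1}$ tends to zero, so the sequence is admissible. Any realization with these properties completes the proof. ∎
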